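\documentclass[nofootinbib,prd,aps,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Rare $B\to K^*\ell^+\ell^-$ decays at low recoil:\\
an exact treatment of the long-distance effects}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the long-distance amplitude in $\bar B\to K^*\ell^+\ell^-$ at low
recoil can be determined without quark-hadron duality and without a resonance
model. The amplitude equals a dispersive integral of the forward-backward
asymmetry over a finite window in $q^2$, plus a convergent power series with real
coefficients. The operator product expansion (OPE) estimates these coefficients.
All its errors, including duality violation, obey one quadratic bound. We prove
that the angular distribution fixes the amplitude and its CKM normalization
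uniquely if the window contains an open-charm threshold, and that a fit of $n$
coefficients converges to the true values exponentially in $n$. The assumptions
are analyticity above the real $q^2$ axis, the two-body threshold law, and
explicit nondegeneracy conditions. The long-distance error in the determination
of $|V_{ub}|$ from rare and semileptonic decays, so far estimated with models,
can therefore be reduced without limit by better data. The cost is a larger
statistical error.
\end{abstract}

\maketitle

\section{Introduction}

Rare $b\to s\ell^+\ell^-$ decays measure products of CKM elements and
short-distance couplings, provided that the hadronic physics can be divided out.
An exclusive mode involves local form factors, and also nonlocal matrix elements
of the weak nonleptonic Hamiltonian with the electromagnetic current. The latter
are a particular concern at low recoil, $q^2\gtrsim15$ GeV$^2$, where the
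dilepton mass lies among the broad charmonium resonances.

Grinstein and Pirjol \cite{GP} expanded the nonlocal amplitude in $1/Q$, with
$Q\sim m_b\sim\sqrt{q^2}$. They showed that the leading term and the
$m_c^2/Q^2$ correction need no new form factors. They applied this to the
extraction of $|V_{ub}|$ from the ratio of the $B\to\rho\ell\nu$ and
$B\to K^*\ell^+\ell^-$ rates. Their estimate of the long-distance error in this
ratio was below $10\%$, and was dominated by duality violation.

The expansion has since been improved. The two-loop coefficients are known with
their charm mass dependence \cite{twoloop}. Beylich, Buchalla and Feldmann
\cite{BBF} simplified the operator basis, included the dimension-5 operators, and
found a small duality violation in a resonance model. A different model, fitted to
data, allows effects of up to $16\%$ even in the preferred bins \cite{BHN} (see
also \cite{LZ}). Further orders of the OPE cannot settle this question.

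Other approaches have not settled it either. The conformal expansions of
Refs.~\cite{conformal} apply below the open-charm threshold. The amplitude
analyses which cover low recoil \cite{LHCb,BIT} assume a finite list of resonances
and two-body states. Lattice calculations are at a pilot stage, with an energy
smearing of 1.5--3 GeV \cite{lattice}. The closest model-independent work is that
of Mandal, Sinha and Das \cite{MSD}, who relate the angular observables at fixed
$q^2$ for arbitrary nonlocal terms. However, no relation at fixed $q^2$ can fix
the normalization of the amplitude for light leptons when these terms are
independent of the helicity. This is the leading behavior at low recoil
\cite{GP,BHvD}.

In this paper we use the $q^2$ dependence of the angular distribution to remove
the long-distance error. We replace the OPE on the real axis by an exact
representation with a bounded remainder, Eqs.~(\ref{rep})--(\ref{tail}). We prove
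that the data determine all its parameters, including the CKM factor. We also prove
that a fit with finitely many parameters converges exponentially,
Eq.~(\ref{rate}). Table~\ref{tab} compares this with earlier treatments. The
outcome is a determination of the amplitude from data, rather than a prediction
of it. The observables needed can be measured as continuous functions of $q^2$
\cite{unbinned}.

Several ingredients are familiar from other problems. The use of the OPE at
complex $q^2$ goes back to Ref.~\cite{PQW}, and quadratic bounds on series
coefficients are standard for form factors \cite{BGL}. Observables linear and
quadratic in the charm loop were contrasted in Refs.~\cite{BBNS,BBF}. Threshold
cusps have long been used to measure amplitudes \cite{cusp}, and have been proposed
as a probe of $\tau$ loops in $B\to K\mu^+\mu^-$ \cite{Cornella}. Recovering an
analytic function from several moduli is a known type of phase retrieval problem
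\cite{MW}.

Section~\ref{obs} defines the observables, and Sec.~\ref{disp} derives the exact
representation. Uniqueness and convergence are the subject of Sec.~\ref{rec}.
Section~\ref{pheno} gives the application to $|V_{ub}|$ and a worked example.
The proof of convergence is in the Appendix.

\begin{table}[t]
\begin{tabular}{llll}
\hline\hline
Effect & Ref.~\cite{GP} & Later OPE work & This paper\\
\hline
$m_c^4/Q^4$ & neglected & included \cite{twoloop,BBF} & included\\
$\alpha_s\Lambda/Q$ & neglected & reduced to $\alpha_sm_s/m_b$ \cite{BBF} & included\\
$\Lambda^2/Q^2$ & neglected & matrix elements estimated \cite{BBF} & included\\
$\alpha_s^2$ & neglected & neglected & included\\
duality violation & estimated & modelled \cite{BBF,BHN} & included\\
\hline\hline
\end{tabular}
\caption{Corrections to the long-distance amplitude. In the last column they enter
through the measured function $\rho_2$ and the fitted coefficients $a_j$ of
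Eq.~(\ref{rep}).}
\label{tab}
\end{table}

\section{Amplitudes and observables}
\label{obs}

As in Ref.~\cite{GP}, we work at lowest order in the electromagnetic coupling,
with the Standard Model operator basis and a narrow $K^*$. The decay amplitude is
\begin{equation}
A=\frac{G_F}{\sqrt2}V_{tb}V_{ts}^*\frac{\alpha}{2\pi}
\left\{(\bar\ell\gamma^\mu\ell)A_\mu^{(V)}
+(\bar\ell\gamma^\mu\gamma_5\ell)A_\mu^{(A)}\right\},\qquad
A_\mu^{(A)}=C_{10}\langle K^*|\bar s\gamma_\mu(1-\gamma_5)b|\bar B\rangle .
\end{equation}
The vector amplitude contains $C_9$, $C_7$ and all the nonlocal terms. For each
transversity $\lambda=0,\parallel,\perp$ we define the exact ratio
\begin{equation}
z_\lambda(q^2)=A^{(V)}_\lambda/A^{(A)}_\lambda ,\qquad
z=\tfrac12(z_\perp+z_\parallel),\qquad d=\tfrac12(z_\perp-z_\parallel).
\end{equation}
The CKM-suppressed up-quark loops are part of $z_\lambda$ if $B$ and $\bar B$ are
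analyzed separately. At leading power the OPE gives a common value
$z_\lambda=z_{\rm OPE}$, equal to $C_9^{\rm eff}(1+\delta)/C_{10}$ in the notation
of Ref.~\cite{GP}. The next-to-leading results tabulated there correspond to
$z_{\rm OPE}\simeq-0.885-0.082i$ at zero recoil.

We normalize to the semileptonic spectra evaluated with $B\to K^*$ form factors,
\begin{equation}
W_\lambda=\frac{G_F^2|V_{ub}|^2}{96\pi^3m_B^2}\,q^2|\vec k|\,h_\lambda^2,\qquad
h_\parallel=\sqrt2\,(m_B+m_{K^*})A_1,\qquad
h_\perp=\frac{2\sqrt2\,m_B|\vec k|}{m_B+m_{K^*}}V ,
\end{equation}
where $\vec k$ is the $K^*$ momentum. These spectra follow from
$B\to\rho\ell\nu$ and $D$ decays by the double-ratio method \cite{double,GP}.
The constant to be determined is
\begin{equation}\label{kappa}
\kappa=\frac{\alpha^2C_{10}^2}{8\pi^2}\,\frac{|V_{tb}V_{ts}^*|^2}{|V_{ub}|^2}.
\end{equation}
Up to a common phase, the amplitudes for left- and right-handed leptons are
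\begin{equation}
A_\perp^{L,R}=\sqrt{\kappa W_\perp/2}\,(z_\perp\mp1),\qquad
A_\parallel^{L,R}=-\sqrt{\kappa W_\parallel/2}\,(z_\parallel\mp1).
\end{equation}

Four of the standard angular coefficients \cite{angular} will suffice. For
massless leptons they are
\begin{align}
2J_{2s}\pm J_3&=|A^L_{\perp,\parallel}|^2+|A^R_{\perp,\parallel}|^2
 =\kappa W_{\perp,\parallel}\,(1+|z_{\perp,\parallel}|^2),\nonumber\\
J_{6s}&=2\,\re(A_\parallel^LA_\perp^{L*}-A_\parallel^RA_\perp^{R*})
 =2\kappa\sqrt{W_\parallel W_\perp}\,\re(z_\parallel+z_\perp),\\
J_9&=\im(A_\parallel^{L*}A_\perp^{L}+A_\parallel^{R*}A_\perp^{R})
 =-\kappa\sqrt{W_\parallel W_\perp}\,\im(\bar z_\parallel z_\perp).\nonumber
\end{align}
A bar on an amplitude denotes complex conjugation. A lepton mass only multiplies
these four coefficients by known velocity factors. With
$R_{\perp,\parallel}=(2J_{2s}\pm J_3)/W_{\perp,\parallel}$ we form
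\begin{align}
\rho_1&\equiv\tfrac12(R_\perp+R_\parallel)=\kappa\,(1+|z|^2+|d|^2),\label{r1}\\
\rho_2&\equiv\frac{J_{6s}}{4\sqrt{W_\parallel W_\perp}}=\kappa\,\re z,\label{r2}\\
\rho_3&\equiv\tfrac14(R_\perp-R_\parallel)
 -\frac{iJ_9}{2\sqrt{W_\parallel W_\perp}}=\kappa\,\bar z d .\label{r3}
\end{align}
The first two generalize the combinations used in Ref.~\cite{BHvD}. The function
$\rho_2$ is proportional to the numerator of the forward-backward asymmetry, and
it is linear in the long-distance amplitude.

These equations give
$\kappa^2-\kappa\rho_1+\rho_2^2=-\kappa^2[(\im z)^2+|d|^2]\le0$, and hence
\begin{equation}\label{range}
\kappa_-\le\kappa\le\kappa_+,\qquad
\kappa_\pm=\tfrac12\Big(\rho_1\pm\sqrt{\rho_1^2-4\rho_2^2}\Big).
\end{equation}
If the three $z_\lambda$ are equal, nothing more can be learned at fixed $q^2$.
The full massless distribution then depends only on
$\kappa|z\mp1|^2=\rho_1\mp2\rho_2$. Any $\kappa'$ in the range (\ref{range})
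reproduces it, with
\begin{equation}\label{family}
\kappa'z'=\rho_2\pm i\sqrt{\kappa'\rho_1-\kappa'^2-\rho_2^2}\,.
\end{equation}
For $z=z_{\rm OPE}$ this leaves a factor $\sqrt{\kappa_+/\kappa_-}\simeq1.16$
undetermined in $|V_{ub}|$. What is missing is the relative phase of $A^L$ and
$A^R$. They interfere only at order $m_\ell^2/q^2$, which is below $10^{-3}$ for
muons. We will obtain the phase from analyticity.

\section{Dispersive expansion}
\label{disp}

Choose a window $|q^2-s_c|\le L$ inside the physical region and set
$t=(q^2-s_c)/L$. The range $[15,19]$ GeV$^2$ has $s_c=17$ GeV$^2$ and $L=2$
GeV$^2$. Our first assumption is
\begin{itemize}
\item[(A)] $z$ and $d$ are analytic in the half disc $|t|<1$, $\im t>0$, and
H\"older continuous on its closure.
\end{itemize}
Nothing is assumed about the lower half plane or about large $|q^2|$.

The ratios $z_{\perp,\parallel}$ are invariant amplitudes divided by $V$ and $A_1$.
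These form factors are analytic in the disc, and we take them to have no zeros
there. Any Feynman graph for the nonlocal amplitude, with quark or hadron lines,
has a parametric denominator
\[
{\cal U}\sum_i\alpha_im_i^2-X_1q^2-X_2m_B^2-X_3m_{K^*}^2-i0,\qquad
{\cal U},X_{1,2,3}\ge0
\]
(see \cite{Nakanishi}). For $\im q^2>0$ it can vanish only where $X_1=0$, and there
it does not depend on $q^2$. Accordingly, the anomalous thresholds caused by charm
rescattering lie below the real axis \cite{anomalous}, and are allowed by (A). As in
all dispersive treatments of this decay, we assume that QCD shares the analyticity
of the graphs.

Let $\Gamma_\pm$ be the upper and lower unit semicircles, both oriented
counterclockwise. We apply Cauchy's formula to $z(\zeta)$ in the upper half disc,
and to $\overline{z(\bar\zeta)}$ in the lower one. For $t$ in the upper half disc,
\begin{align}
2\pi i\,z(t)&=\int_{-1}^1\frac{z(t')\,dt'}{t'-t}
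 +\int_{\Gamma_+}\frac{z(\zeta)\,d\zeta}{\zeta-t},&
0&=\int_{-1}^1\frac{\overline{z(t')}\,dt'}{t'-t}
 -\int_{\Gamma_-}\frac{\overline{z(\bar\zeta)}\,d\zeta}{\zeta-t}.
\end{align}
In the sum of these equations the real-axis integral contains only
$\re z=\rho_2/\kappa$. Expanding the arc integrals in $t$ gives
\begin{equation}\label{cauchy}
z(t)=\frac1{i\pi\kappa}\int_{-1}^1\frac{\rho_2(t')\,dt'}{t'-t}
+i\sum_{j\ge0}g_j[z]\,t^j,\qquad
g_j[z]=\frac1\pi\,\im\int_0^\pi z(e^{i\theta})e^{-ij\theta}d\theta .
\end{equation}

We now separate the part of $g_j$ supplied by the OPE, and define
\begin{equation}
G(t)=\sum_{j\ge0}g_j[z_{\rm OPE}]\,t^j,\qquad a_j=g_j[z-z_{\rm OPE}],\qquad
\epsilon^2=\frac1\pi\int_0^\pi|z-z_{\rm OPE}|^2\,d\theta .
\end{equation}
Thus $\epsilon$ is the root mean square error of the OPE on the arc, whatever its
origin. Consider the function on the unit circle which equals $z-z_{\rm OPE}$ on
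$\Gamma_+$, and minus its reflected conjugate on $\Gamma_-$. Its Fourier
coefficients are $ia_j$, for all integers $j$, and its mean square is $\epsilon^2$.
Using Parseval's identity and letting $t$ approach the real axis, we find
\begin{gather}
z(t)=\frac{\rho_2(t)+iH(t)}{\kappa}+iG(t)+i\sum_{j\ge0}a_jt^j,\qquad
H(t)=\frac1\pi\,{\rm P}\!\!\int_{-1}^1\frac{\rho_2(t')\,dt'}{t-t'},\label{rep}\\
\sum_{j=-\infty}^\infty a_j^2=\epsilon^2 .\label{pars}
\end{gather}
The Cauchy--Schwarz inequality bounds the remainder of the series,
\begin{equation}\label{tail}
\Big|\sum_{j>n}a_jt^j\Big|\le\epsilon\,\frac{|t|^{n+1}}{\sqrt{1-t^2}} .
\end{equation}

This is our first result. {\em All resonance and threshold structure of $z$ in the
window is contained in the measurable function $\rho_2+iH$. The rest is a power
series with real coefficients. If the terms up to order $n$ are left free, the
error of the OPE enters multiplied by $|t|^{n+1}/\sqrt{1-t^2}$.}

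The coefficients with negative index are also useful. Cauchy's theorem for $t^mz$
gives the sum rules
\begin{equation}\label{fesr}
\int_{-1}^1t^m\rho_2\,dt=\pi\kappa\left(g_{-m-1}[z_{\rm OPE}]+a_{-m-1}\right),
\qquad m\ge0 .
\end{equation}
They determine $\kappa$ with an error of order $\epsilon$, and use the OPE only on
the arc. We next show that $\kappa$ can be determined with no knowledge of
$\epsilon$.

\section{Reconstruction}
\label{rec}

The window $[15,19]$ GeV$^2$ contains the $D_s\bar D_s$ threshold at $15.50$
GeV$^2$. It also contains the $D_s\bar D_s^*$ and $D_s^*\bar D_s^*$ thresholds at
$16.65$ and $17.85$ GeV$^2$, which are sharp in the isospin limit. These pairs
couple to the photon in a $P$ wave. Let $t_0$ be one such threshold, and put
$x=t-t_0$ and
\begin{equation}
\tau=(-x-i0)^{3/2}=\begin{cases}|x|^{3/2},&x<0,\\ i|x|^{3/2},&x>0.\end{cases}
\end{equation}
Our second assumption is the two-body threshold law \cite{cusp}, with generic
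coefficients:
\begin{itemize}
\item[(B)] Near $t_0$ one has $z=u_1+u_2\tau$ and $d=v_1+v_2\tau$, where
$u_i(t)$ and $v_i(t)$ are analytic at $t_0$. With $b=u_2(t_0)$ and $c=v_2(t_0)$,
the values at $t_0$ satisfy
\begin{equation}\label{generic}
b\ne0,\qquad \re z\ne0,\qquad b\,(1+|d|^2)\ne z\,\bar d\,c .
\end{equation}
\end{itemize}
The first condition says that the channel couples to the decay. The second says
that the forward-backward asymmetry does not vanish at $t_0$. The third excludes
one complex coincidence, and follows from the first if $d(t_0)=0$. The sizes and
phases of $b$ and $c$ need not be known.

For a real function $\Phi$ we define the cusp coefficient $\beta[\Phi]$ by
\begin{equation}\label{beta}
\Phi=\Phi(t_0)+\Phi_1x+\re(\beta[\Phi]\,\tau)+O(x^2).
\end{equation}
Its real part is seen below the threshold and its imaginary part above.
Equations (\ref{r1}) and (\ref{r2}) give
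\begin{equation}\label{betas}
\beta[\rho_2]=\kappa b,\qquad \beta[\rho_1]=2\kappa(\bar zb+\bar dc).
\end{equation}
The mechanism is easiest to see when $d(t_0)=0$. Then
$\bar z(t_0)=\beta[\rho_1]/2\beta[\rho_2]$, and $\kappa=\rho_1/(1+|z|^2)$. The cusp
interferes separately with $A^L$ and with $A^R$, and so provides a common reference
for their phases.

At second order in the cusp a single spectrum is enough. For massless leptons, the
rate for one $K^*$ transversity, or for $B\to K\ell^+\ell^-$, is
$S=S_{10}+|w_1+w_2\tau|^2$. Here $S_{10}$ is the $C_{10}^2$ term, and $S_{10}$ and
$w_{1,2}$ are analytic at $t_0$. Expanding the square gives
$S=S_0+\re(S_1\tau)+S_2|x|^3$, with $S_0=S_{10}+|w_1|^2$, $S_1=2\bar w_1w_2$ and
$S_2=|w_2|^2$. The half-integer powers of $x$ on the two sides of $t_0$ fix $S_1$.
The integer powers fix $S_0\mp S_2x^3$. Where $w_2\neq0$, therefore,
\begin{equation}\label{single}
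S_{10}=S_0-\frac{|S_1|^2}{4S_2}.
\end{equation}
This needs no form factors, but it requires resolving a very weak singularity.
The general argument below leads instead to a fit which uses the whole window,
including the resonances.

\subsection{Uniqueness}

Let $(\kappa',z',d')$ give the same $\rho_{1,2,3}$ on the window as the true
$(\kappa,z,d)$. We require of $z'$ and $d'$ only property (A). We also allow
$\kappa$ and $\kappa'$ to depend on $t$, provided that they are analytic in the unit
disc and positive on the real interval. This covers an unknown common factor in
$W_\parallel$ and $W_\perp$.

The functions $F=\kappa z$ and $F'=\kappa'z'$ have the same real part on $(-1,1)$.
By Schwarz reflection,
\begin{equation}
F'=F+i\gamma ,
\end{equation}
where $\gamma$ is analytic in the whole disc and real on $(-1,1)$. Near $t_0$ neither
$F$ nor $F'$ vanishes, because $\rho_2(t_0)\ne0$.

We first note that there can be no relation
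\begin{equation}\label{forbidden}
D\,\bar F=N,\qquad D\ne0,
\end{equation}
valid for all real $t\ne t_0$ near $t_0$, with $N$ and $D$ analytic above the axis
and continuous down to it. If there were, $\overline{N(\bar t)/D(\bar t)}$ would
continue $F$ meromorphically into the lower half plane, through both sides of $t_0$.
By (B), the continuations through the two sides are $\kappa(u_1\pm u_2\tau)$. These
differ, since $b\ne0$.

Suppose that $\gamma\not\equiv0$, so that $\gamma\ne0$ for real $t\ne t_0$ near
$t_0$. There are two cases.

(i) $d\not\equiv0$. Since $d$ is analytic in $\sqrt{-x}$, it has no zeros for small
$x\ne0$. The same then holds for $\rho_3$, and so for $d'$. Equality of the two
expressions for $\rho_3$ reads $d\bar F=d'(\bar F-i\gamma)$, or
\begin{equation}
(d'-d)\,\bar F=i\gamma d' .
\end{equation}
The right-hand side is nonzero, so $d'-d\ne0$. This has the excluded form
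(\ref{forbidden}).

(ii) $d\equiv0$. Then $\rho_3=0$, so $d'=0$ near $t_0$. Equality of the two
expressions for $\rho_1$ reads $\kappa+z\bar F=\kappa'+z'(\bar F-i\gamma)$, or
\begin{equation}
(z-z')\,\bar F=\kappa'-\kappa-i\gamma z' .
\end{equation}
At a point where $z=z'$, Eq.~(\ref{r2}) would give $\kappa=\kappa'$ and hence
$\gamma=0$. Thus $z-z'\ne0$, and we again have the excluded form.

It follows that $\gamma\equiv0$. Then $F'=F$, and Eq.~(\ref{r3}) gives $d'=d$ near
$t_0$, and so everywhere. Equation (\ref{r1}) reduces to
\begin{equation}
(\kappa-\kappa')\Big[1+|d|^2-\frac{|F|^2}{\kappa\kappa'}\Big]=0 .
\end{equation}
If $\kappa'\not\equiv\kappa$, then $|z|^2/(1+|d|^2)=\kappa'/\kappa$ is analytic at
$t_0$. But the logarithm of the left-hand side has cusp coefficient
$2b/z-2\bar dc/(1+|d|^2)$, which is nonzero by (\ref{generic}). Hence
$\kappa'=\kappa$ and $z'=z$.

We have shown that {\em under (A) and (B), the observables $J_{2s},J_3,J_{6s},J_9$
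on the window determine $\kappa$ and the complex amplitudes $z_\parallel(q^2)$,
$z_\perp(q^2)$ uniquely. The ratio $V/A_1$ is the only form factor input needed to
obtain $z_{\parallel,\perp}$ and the pure $C_{10}$ spectra
$\kappa W_{\parallel,\perp}$.}

Given the longitudinal form factor, $z_0$ then follows from
$J_5\propto\re(z_0+z_\perp)$ and $J_7\propto\im(z_0-z_\parallel)$. Some structure
in $q^2$ is necessary for uniqueness: for a constant, helicity-independent
amplitude, the whole family (\ref{family}) satisfies (A).

\subsection{Convergence}

From now on $\kappa$ is constant. Take $I=[-r,r]$ with $|t_0|<r<1$. Let $K$ be the
intersection of the ranges (\ref{range}) over $t\in I$, a closed interval which
contains $\kappa$. We assume that the helicity dependence is moderate,
\begin{equation}\label{c1}
2|\rho_3|<\kappa_-\quad\text{on } I .
\end{equation}
Since $\kappa_-=\rho_2^2/\kappa_+\le\kappa|z|^2$, this implies $|d|<|z|/2$. It also
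gives $\rho_1-\kappa'\ge\kappa_->2|\rho_3|$ for $\kappa'\in K$. The quantity
\begin{equation}\label{Qdef}
{\cal Q}(\kappa',t)=\frac{\kappa'}2\Big[\rho_1-\kappa'
+\sqrt{(\rho_1-\kappa')^2-4|\rho_3|^2}\Big]-\rho_2^2
\end{equation}
is thus a smooth function of $\kappa'$ and of the data. At $\kappa'=\kappa$ the
square root equals $\kappa(|z|^2-|d|^2)$. Using Eq.~(\ref{rep}), we obtain the exact
equation
\begin{equation}\label{master}
{\cal Q}(\kappa,t)=Y(t)^2,\qquad
Y\equiv\kappa\,\im z=H+\kappa G+\kappa\sum_{j\ge0}a_jt^j .
\end{equation}

Let $\kappa_n\in K$ and the real polynomial $p_n$ of degree at most $n$ minimize
\begin{equation}\label{fit}
\chi(\kappa',p)=\max_{t\in I}\big|{\cal Q}(\kappa',t)-(H+\kappa'G+p)^2\big| .
\end{equation}
No bound is imposed on the coefficients of $p$. The true $\kappa$, with the
truncated series, is one candidate. Since $|Y|\le\rho_1/2$, Eq.~(\ref{tail}) gives
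\begin{equation}\label{chibound}
\chi(\kappa_n,p_n)\le\kappa\epsilon_n\big(\max_I\rho_1+\kappa\epsilon_n\big),
\qquad \epsilon_n=\frac{\epsilon\,r^{n+1}}{\sqrt{1-r^2}} .
\end{equation}

To conclude that a good fit has the correct normalization, we need the condition
\begin{equation}\label{c2}
\re\Big(\overline{\beta[\rho_2]}\;\beta[\partial{\cal Q}/\partial\kappa']\Big)\ne0
\quad\text{for all }\kappa'\in K .
\end{equation}
Like (\ref{c1}), it involves only observables. If $d(t_0)=0$, then
$\partial{\cal Q}/\partial\kappa'=\rho_1-2\kappa'+O(x^2)$. By Eq.~(\ref{betas}) the
left-hand side of (\ref{c2}) is then $2\kappa^2|b|^2\re z(t_0)\ne0$. By continuity,
the condition holds whenever $|d(t_0)|$ is small enough at fixed $b$ and $c$.

The estimates in the Appendix now give the following result. {\em Assume (A), (B),
(\ref{c1}) and (\ref{c2}), and let $\im z(t_0)\ne0$. Then for all large $n$}
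\begin{equation}\label{rate}
|\kappa_n-\kappa|\le C\,n^6r^n ,
\end{equation}
{\em with $C$ independent of $n$. The fitted $z_{\parallel,\perp}$ converge at the
same rate on any closed subinterval of $I$ around $t_0$ on which $\im z\ne0$.
If $\im z(t_0)=0$, one still has $|\kappa_n-\kappa|\le Cn^{3/2}r^{n/4}$.}

This holds for any finite $\epsilon$, so the limit does not depend on the accuracy
of the OPE. One could even set $G=0$. The result is also stable against errors in
the data. Suppose that $\rho_i$ and $H$ have uniform errors $\sigma$, with $K$ held
fixed, and choose $n$ so that $r^n\simeq\sigma$. The fit then still has
$\chi=O(r^n)$, and (\ref{rate}) gives an error
$O(\sigma\ln^6(1/\sigma))$ in $\kappa$.

\section{Phenomenology}
\label{pheno}

In Ref.~\cite{GP} the ratio of rare and semileptonic rates is converted into
$|V_{ub}|$ with the factor $N_{\rm eff}=C_{10}^2(1+|z_{\rm OPE}|^2)$, which carries
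the long-distance error. Equations (\ref{kappa}) and (\ref{rate}) replace that
relation by
\begin{equation}\label{vub}
\frac{|V_{ub}|^2}{|V_{tb}V_{ts}^*|^2}
=\frac{\alpha^2C_{10}^2}{8\pi^2\kappa_n}\,\big[1+O(n^6r^n)\big].
\end{equation}
The limit involves no Wilson coefficient other than $C_{10}$, no tensor form factor
and no nonlocal matrix element. It is also unaffected by new physics in $C_7$ or
$C_9$. With lattice form factors in place of the semileptonic data, the same fit
gives $|C_{10}V_{tb}V_{ts}^*|$.

The constant $C$ obtained in the proof is large when the cusp is weak. At realistic
$n$ we expect the sensitivity to come mainly from the resonances. To see its size,
consider the four-point combination
\begin{equation}
{\cal D}\Phi=\Phi(2w)-\Phi(-2w)-2\Phi(w)+2\Phi(-w).
\end{equation}
It annihilates even powers of $t$, and ${\cal D}t^j=(2^{j+1}-4)w^j$ for odd $j$.
Equations (\ref{pars}) and (\ref{master}) give the sum rule
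\begin{equation}\label{four}
|{\cal D}(Y-H-\kappa G)|\le\kappa\epsilon\,
\Big[\sum_{j\ {\rm odd}}(2^{j+1}-4)^2w^{2j}\Big]^{1/2}
=12w^3\kappa\epsilon\,\sqrt{1+25w^4+\cdots}\ .
\end{equation}
It is exact for $w<1/2$ and does not use (B). For $w=0.15$ the right-hand side is
$0.041\,\kappa\epsilon$. We can estimate $\kappa$ by inserting
$Y=\pm\sqrt{{\cal Q}(\kappa,t)}$ and setting the left-hand side to zero.

The rest of this section is an illustration, worked to first order in the errors.
Take $d=0$ and one resonance at the center of the window,
\begin{equation}
z=-0.885-0.082i-\frac{0.15\,i}{1-it/w},\qquad w=0.15 .
\end{equation}
For $L=2$ GeV$^2$ this corresponds to $m\Gamma=0.3$ GeV$^2$ and a peak contribution
of $0.64$ to $C_9^{\rm eff}$. We take the correct branch, $Y<0$, as known. The
response to a change of $\kappa$ is
$\varphi=\partial Y/\partial\kappa=(|z|^2-1)/(2\,\im z)$. At $t/w=-2,-1,1,2$ it
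equals $0.422$, $0.171$, $1.017$ and $1.370$. Thus ${\cal D}\varphi=-0.74$, while
${\cal D}G\simeq0.01$. Equation (\ref{four}) then gives
$|\delta\kappa|/\kappa\lesssim0.041\,\epsilon/0.75$, or
\begin{equation}
|\delta V_{ub}|/|V_{ub}|\lesssim0.027\,\epsilon .
\end{equation}
For comparison, a constant error of size $\epsilon$ in $z_{\rm OPE}$ shifts the
value obtained from $N_{\rm eff}$ by up to
$\epsilon|z|/(1+|z|^2)\simeq0.50\,\epsilon$. An unaccounted shift of one unit in
$C_9^{\rm eff}$ has $\epsilon=0.23$. It moves that determination of $|V_{ub}|$ by
about $12\%$, and the four-point one by at most $0.6\%$.

The price is statistical. In the same example, a relative error in $\rho_2$ at one
of the four points, at fixed $H$, is amplified 8 to 16 times in $\kappa$. A
determination at the level of a few percent therefore needs angular observables
measured to better than a percent, with the resonances resolved. This is well beyond
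present data, and we have made no fit. With less data one can impose
Eqs.~(\ref{fesr}) and (\ref{master}) together with an assumed bound on $\epsilon$.
Under the conditions of Sec.~\ref{rec}, the dependence on any valid bound
disappears as the data improve.

\section{Conclusions}

We have given an exact representation of the $B\to K^*\ell^+\ell^-$ amplitude in
the charmonium region, with an explicit bound on the remainder. Under the
assumptions (A) and (B), the angular distribution determines both the long-distance
amplitude and the CKM normalization. Under two further conditions on the
observables, a polynomial fit converges to them exponentially. Higher orders in
$\alpha_s$, power corrections and duality violation then set no lower limit on the
error in the $|V_{ub}|$ determination of Ref.~\cite{GP}. The charged-lepton mode
becomes, in principle, as free of these effects as $B\to K^*\nu\bar\nu$.

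Other errors remain. The spectra $W_\lambda$ still require the double ratio or
lattice form factors, and we have neglected QED corrections and the $K^*$ width.
The method also determines only the sum of $C_9$ and the other vector
contributions. Separating them still requires a calculation. Since
Eq.~(\ref{cauchy}) gives the amplitude at complex $q^2$, that comparison can be made
away from the resonances.

\appendix
\section{Proof of convergence}

Fix a constant $A$. Let $\kappa'\in K$ and a real polynomial $p$ of degree at most
$n$ satisfy $\chi(\kappa',p)\le Ar^n$. By Eq.~(\ref{chibound}) this includes the
best fit, for a suitable $A$. Below, $C$ denotes constants which may depend on $A$,
$r$ and the true amplitudes, but not on $n$, $\kappa'$ or $p$. Define
\begin{equation}
\Delta=\kappa'-\kappa,\qquad Y'=H+\kappa'G+p,\qquad
\gamma=Y'-Y=\Delta G+P-\kappa\sum_{j>n}a_jt^j ,
\end{equation}
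where $P=p-\kappa\sum_{j=0}^na_jt^j$ is a polynomial of degree at most $n$.
Subtracting Eq.~(\ref{master}) from ${\cal Q}(\kappa',t)$ gives, on $I$,
\begin{equation}\label{diff}
\Delta\,\Phi=\gamma(\gamma+2Y)+R,\qquad |R|\le Ar^n,\qquad
\Phi=\int_0^1\frac{\partial{\cal Q}}{\partial\kappa'}(\kappa+s\Delta,t)\,ds .
\end{equation}
The function $\Phi$ is bounded and has an expansion (\ref{beta}), uniformly in
$\kappa'$. The left-hand side of (\ref{c2}) is continuous on the compact interval
$K$, so it has one sign and is bounded away from zero. Hence
$|\re(\bar b\,\beta[\Phi])|\ge c_0>0$.

We first bound the derivatives of $\gamma$. Fix a closed interval $I'\subset I$
with $t_0$ in its interior, and let
\begin{equation}
m=\max_{I'}|\gamma|+|\Delta|+r^n .
\end{equation}
Since $Y'^2={\cal Q}(\kappa',t)-R$ is bounded, $m\le C$. The function $G$ is
analytic near $I$. Because $|a_j|\le\epsilon$, the $l$th derivative of the tail
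$\sum_{j>n}a_jt^j$ is at most $Cn^lr^n$ on $I$, for $l\le2$. In particular
$|P|\le Cm$ on $I'$. Bernstein's inequality states that a polynomial of degree $n$
on $[-1,1]$ obeys $|P'(s)|\le n\max|P|/\sqrt{1-s^2}$. Applied twice after rescaling,
it gives
\begin{equation}
|\gamma^{(l)}|\le Cn^lm,\qquad l=0,1,2,
\end{equation}
in a fixed neighborhood of $t_0$. By (B), $\beta[Y]=-i\kappa b$. Taylor expansion of
$\gamma$ therefore gives
\begin{equation}\label{taylor}
\gamma(\gamma+2Y)=(\text{linear in }x)+2\gamma(t_0)\,\re(-i\kappa b\,\tau)+E,
\qquad |E|\le Cmn^2x^2 .
\end{equation}

Next we extract the cusp with one-sided second differences. For a real function
$f$ let
\begin{equation}
{\cal L}_hf=\frac{\delta_-f-i\,\delta_+f}{(2^{3/2}-2)\,h^{3/2}},\qquad
\delta_\pm f=f(t_0\pm2h)-2f(t_0\pm h)+f(t_0).
\end{equation}
This functional annihilates linear functions and maps $\re(\beta\tau)$ to $\beta$.
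It is $O(h^{1/2})$ on terms of order $x^2$, and it satisfies
$|{\cal L}_hf|\le Ch^{-3/2}\max|f|$. We apply ${\cal L}_h$ to Eq.~(\ref{diff}),
multiply by $\bar b$ and take the real part. The cusp term in (\ref{taylor}) gives
$-2i\kappa\gamma(t_0)|b|^2$, which is imaginary and drops out. The left-hand side has
modulus at least $c_0|\Delta|/2$ when $h$ is below a fixed $h_0$. Thus
\begin{equation}\label{key}
|\Delta|\le C\big(m\,n^2h^{1/2}+r^nh^{-3/2}\big),\qquad 0<h\le h_0 .
\end{equation}
Using $m\le C$ and $h=r^{n/2}/n$, we obtain the general bound
\begin{equation}\label{weak}
|\Delta|\le Cn^{3/2}r^{n/4}.
\end{equation}

Finally, suppose that $|Y|\ge y_0>0$ on $I'$. Equation (\ref{diff}) gives
\begin{equation}
|\gamma|\,|\gamma+2Y|\le\eta\equiv C(|\Delta|+r^n),
\end{equation}
and $\eta$ is exponentially small by (\ref{weak}). At each point of $I'$ the larger
factor is at least $y_0$, so the smaller one is at most $\eta/y_0$. When
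$\eta<y_0^2$, continuity implies that the same factor is the smaller one throughout
$I'$.

That factor cannot be $|\gamma+2Y|$ for large $n$. Indeed, with $h=n^{-5}$ we have
${\cal L}_h(\gamma+2Y)=-2i\kappa b+O(n^{-1/2})$. If $|\gamma+2Y|\le\eta/y_0$, the same
quantity would be at most $C\eta\,n^{15/2}\to0$, which contradicts $b\ne0$.

Hence $|\gamma|\le\eta/y_0$ on $I'$, and $m\le C(|\Delta|+r^n)$. We insert this in
(\ref{key}) and choose $h=c_1n^{-4}$. For a small enough constant $c_1$,
\begin{equation}
|\Delta|\le\tfrac12|\Delta|+Cn^6r^n .
\end{equation}
This proves Eq.~(\ref{rate}), and also $|Y'-Y|\le Cn^6r^n$ on $I'$. The fitted
amplitudes are $z'=(\rho_2+iY')/\kappa'$ and $d'=\rho_3/(\rho_2-iY')$. They converge
at the same rate, because (\ref{c1}) implies that $\rho_2\ne0$ on $I$.

\end{document}
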